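\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PT}{\mathbb{P}T^*}
\newcommand{\ST}{\mathbb{S}T^*}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mon}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}

\title[Besse families via connected intersections]{Rigidity of Besse families of hypersurfaces \\ via connected intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Lange's theorem that every Besse family of hypersurfaces on a closed manifold is Zoll. On a simply connected manifold of dimension at least three, a covering space argument shows that any two hypersurfaces of the family have a connected fiber product. Taking the two hypersurfaces equal excludes exceptional hypersurfaces and self-intersections at once. The proof shows that the manifold is automatically closed and that its universal cover is a homotopy sphere. It also recovers Lange's embeddedness theorem in even dimensions and answers his question about non-embedded families on odd-dimensional spheres in the negative. Finally, we shorten the proof of his Wadsley-type theorem for minimal hypersurfaces.
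\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold of dimension $n+1\geq2$. The \emph{Legendrian lift} of an immersed hypersurface sends each point to its tangent hyperplane, regarded as a point of the projectivized cotangent bundle $\PT M$. In the terminology of Lange \cite{La26}, a collection of closed connected immersed hypersurfaces is a \emph{Besse family} if their Legendrian lifts are embeddings onto the fibers of an orbifold fiber bundle $\PT M\to P$. A hypersurface is \emph{regular} if the corresponding point of $P$ has trivial local group, and \emph{exceptional} otherwise. The family is \emph{Zoll} if it has no exceptional hypersurfaces, and \emph{simple Zoll} if, moreover, its hypersurfaces are embedded.

These notions are modeled on surfaces all of whose geodesics are closed \cite{Be78}, and the basic example is the family of equators of $\Sph^{n+1}$. Transitive families of surfaces were studied by G\'alvez and Mira \cite{GM20}. Nonstandard simple Zoll families of minimal hypersurfaces were constructed by Ambrozio, Marques and Neves \cite{AMN21} and by Ambrozio and Guajardo \cite{AG25}. Martins \cite{Ma26} proved that only $\Sph^{n+1}$ and $\RP^{n+1}$ carry simple Zoll families. The images of the equators in a lens space show that Zoll families exist on other manifolds as well.

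Lange showed that a Besse family on a closed manifold is always Zoll \cite[Theorem~1.4]{La26}. This is a hypersurface version of Berger's conjecture on the lengths of closed geodesics. Our main purpose is to give a simpler proof, in which the closedness of the manifold becomes a conclusion.

\begin{thm}\label{thm:Berger}
Every Besse family of hypersurfaces on a manifold $M$ is Zoll, and $M$ is closed if it carries such a family.
\end{thm}

The same argument gives the following.

\begin{thm}\label{thm:embedded}
Let $M$ be a manifold with a Besse family of hypersurfaces.
\begin{enumerate}[label=(\roman*)]
\item The universal cover of $M$ is a homotopy sphere, and the family lifts to a simple Zoll family of spheres on it.
\item If $\dim M$ is even, then the family itself is simple Zoll. Its hypersurfaces are two-sided if $M$ is orientable and one-sided otherwise.
\end{enumerate}
\end{thm}

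Part (ii) is Lange's generalization \cite[Theorem~1.5]{La26} of the theorem of Gromoll and Grove \cite{GG81}. In odd dimensions, part (i) and the closedness of $M$ appear to be new. In particular, no sphere carries a Zoll family of non-embedded hypersurfaces, which answers \cite[Question~1.10]{La26}. By \cite[Theorem~A]{Ma26}, the homotopy sphere in (i) is diffeomorphic to $\Sph^{n+1}$. We do not use this.

The proof of the Berger-type theorem in \cite[Section~3]{La26}, which is the only one we know of, has four cases, according to orientability and to the parity of the dimension. The orientable odd-dimensional case is short. The even-dimensional case requires Gysin and Mayer--Vietoris sequences in the Borel cohomology of the parameter orbifold, together with the orbifold Gauss--Bonnet theorem. Embeddedness is then obtained separately, from Euler classes, the Serre spectral sequence and the residual finiteness of linear groups \cite[Section~4]{La26}.

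For $n\geq2$ we replace these computations by one observation. After passing to universal covers, each hypersurface of the family is an immersion $f\colon\Sph^n\to M$. Fix $f$, and let a second such immersion $f'$ vary in the family. Then the connected components of the fiber product
\[
K(f',f)=\{(u,v)\in\Sph^n\times\Sph^n\mid f'(u)=f(v)\}
\]
never appear, disappear, split or merge. They therefore form a covering space of the cosphere bundle of $M$, and this covering space turns out to be connected. So if $M$ is simply connected, then every $K(f',f)$ is connected. Since the diagonal is a component of $K(f,f)$, the map $f$ is injective. The Lefschetz fixed point theorem then takes us from the universal cover back to an arbitrary $M$. For $n=1$, a short argument with Seifert fibrations takes the place of the covering argument.

The closest precedent we know for this connectedness statement is \cite[Proposition~5.1]{AMN24}, which concerns the intersections in a simple Zoll family of minimal $2$-spheres in $\Sph^3$. There embeddedness is a hypothesis, whereas we deduce it from connectedness. Several auxiliary steps are adapted from \cite{La26,Ma26}. We credit them where they occur and prove all of them here.

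Our preliminaries also give a quick proof of the third rigidity theorem of Lange \cite[Theorem~1.8]{La26}, an analogue of Wadsley's theorem \cite{Wa75}.

\begin{thm}\label{thm:Wadsley}
Let $M$ be a Riemannian manifold of dimension at least three. Suppose that the Legendrian lifts of a collection of closed connected immersed minimal hypersurfaces are embeddings onto the leaves of a smooth foliation of $\PT M$. Then the collection is a Besse family. Consequently, it is Zoll and $M$ is closed.
\end{thm}

Throughout, $M$ is smooth, connected and without boundary, but it is not assumed to be compact or orientable. Homology has integer coefficients.

\subsection{Structure of the paper}
Section~\ref{sec:foliations} describes a Besse family near one of its hypersurfaces. Section~\ref{sec:cover} contains the covering argument and the case of surfaces. Theorems~\ref{thm:Berger} and~\ref{thm:embedded} are deduced in Section~\ref{sec:descent}. Theorem~\ref{thm:Wadsley} is proved in Section~\ref{sec:Wadsley}.

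\section{Besse families as Legendrian foliations}\label{sec:foliations}

\subsection{Holonomy and lifts}
We use the local Reeb stability theorem \cite[Theorem~2.9]{MM03}. It states that a compact leaf $L$ with finite holonomy group $H$ has a saturated neighborhood of the form $(\hat L\times Y)/H$. Here $\hat L$ is the holonomy cover of $L$, $Y$ is a transverse ball, and the leaves are the images of the sets $\hat L\times\{y\}$. Thus an orbifold fiber bundle with closed connected fibers whose total space is a manifold is the same thing as a foliation by compact leaves with finite holonomy. The local groups of the base are the holonomy groups \cite[Theorem~2.15]{MM03}. A Besse family is therefore Zoll precisely if all leaves have trivial holonomy.

Choose a Riemannian metric on $M$. Let $\mu\colon E=\ST M\to M$ be the bundle of unit covectors, and put $\tau(z)=-z$. The formula $\alpha_z=z\circ T_z\mu$ defines a contact form on $E$, so $d\alpha$ is nondegenerate on $\ker\alpha$. We have $\tau^*\alpha=-\alpha$. Pulling a Besse family back along the double cover $E\to\PT M$ gives a foliation $\F$ of $E$ with the following properties.
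\begin{enumerate}[label=(F\arabic*)]
\item Each leaf $L$ is compact, and $\mu|_L$ is an immersion with $T\mu(T_zL)=\ker z$ for all $z\in L$.
\item The involution $\tau$ maps leaves to leaves.
\item Each leaf has finite holonomy.
\end{enumerate}
We call such an $\F$ a \emph{Besse foliation}. The holonomy group of a lifted leaf is a subgroup of that of the original leaf. Hence, for a covering $M'\to M$, a Besse foliation lifts to a Besse foliation of $\ST M'$ whenever the lifted leaves are compact.

\subsection{The local model}
In this subsection we only assume (F1). The next two lemmas express the classical fact that Legendrian leaves carry a projective structure \cite{Pa90}; cf.\ \cite{Qu81}, \cite[Section~2.1]{Ma26} and \cite[Sections~2 and~5]{La26}.

\begin{lem}\label{lem:dev}
Let $y_0,\dots,y_n$ be the transverse coordinates of a foliated chart. Then $\alpha=\sum_i b_i\,dy_i$ with $b=(b_0,\dots,b_n)$ nowhere zero, and $b/|b|$ restricts to a local diffeomorphism from each plaque to $\Sph^n$.
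\end{lem}

\begin{proof}
The form $\alpha$ has no zeros and vanishes on $T\F$ by (F1), which gives the first claim. For $v\in T\F$ we have $d\alpha(v,\cdot)=\sum_i db_i(v)\,dy_i$. If the differential of $b/|b|$ kills $v$, then $db(v)$ is a multiple of $b$, so $d\alpha(v,\cdot)$ is a multiple of $\alpha$. Since $v\in\ker\alpha$, nondegeneracy gives $v=0$.
\end{proof}

\begin{lem}\label{lem:model}
Let $n\geq2$ and let $L$ be a leaf with finite linear holonomy group. Then there are an open ball $Y\subset\R^{n+1}$ around $0$ and a local diffeomorphism $\psi\colon\Sph^n\times Y\to E$ such that each $\psi_y=\psi(\cdot,y)$ is a covering of a leaf and $\psi_0$ covers $L$. In particular, all leaves near $L$, including $L$, have finite fundamental group.
\end{lem}

\begin{proof}
Let $\hat L\to L$ be the finite covering given by the kernel of the linear holonomy. By holonomy transport, a frame $dy_0,\dots,dy_n$ of the conormal space at one point extends to a frame of the conormal bundle over all of $\hat L$. Locally, this frame consists of the differentials of transverse coordinates. So by Lemma~\ref{lem:dev} the normalized coefficients of $\alpha$ define a local diffeomorphism $\hat L\to\Sph^n$. It is a diffeomorphism, because $\hat L$ is compact and $n\geq2$. Hence $\hat L$ is the universal cover of $L$ and also its holonomy cover. Reeb stability now provides $\psi$.
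\end{proof}

\section{Embeddedness on the universal cover}\label{sec:cover}

In this section $\F$ is a Besse foliation of $E=\ST M$.

\subsection{Dimension at least three}
Let $n\geq2$. We fix a leaf $L$ and a universal covering $\varphi\colon\Sph^n\to L$, and put $f=\mu\circ\varphi$. Given a local model $\psi$ as in Lemma~\ref{lem:model} around an arbitrary leaf, we write
\[
f_y=\mu\circ\psi_y,\qquad K_y=K(f_y,f)=\{(u,v)\in\Sph^n\times\Sph^n\mid f_y(u)=f(v)\}.
\]
The following lemma says that the components of $K_y$ persist as $y$ varies, although their dimension may jump. Its tangential case is a nonlinear version of the fact that the nodal sets of infinitesimal variations within the family are equators; cf.\ \cite[Section~2.1]{Ma26}.

\begin{lem}\label{lem:persist}
There are disjoint open sets $O_1,\dots,O_m\subset\Sph^n\times\Sph^n$, $m\geq0$, such that for all $y$ near $0$ the set $K_y$ is contained in their union and each $K_y\cap O_i$ is nonempty and connected.
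\end{lem}

\begin{proof}
Suppose that $f_0$ and $f$ are not transverse at $(u,v)\in K_0$. Then $\psi_0(u)=\pm\varphi(v)$ by (F1). By (F2), $\psi_0$ and $\pm\varphi$ are then universal coverings of the same leaf. So $f_0=f\circ\kappa$ for a diffeomorphism $\kappa$ of $\Sph^n$ with $\kappa(u)=v$. The graph of $\kappa$ is compact and connected, and it is open in $K_0$ because $f$ is locally injective. It is thus a component of $K_0$, and we call it \emph{tangential}. Along every other component, $f_0$ and $f$ are transverse. In particular, all components of the compact set $K_0$ are open in it, so there are finitely many, say $C_1,\dots,C_m$.

Choose small disjoint open neighborhoods $O_i$ of the $C_i$. By compactness, their union contains $K_y$ for small $y$. If $C_i$ is not tangential, then the stability of compact transverse intersections shows that $K_y\cap O_i$ is diffeomorphic to $C_i$ for small $y$.

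Now let $C_i$ be tangential. After reparametrizing $f$, we can assume that $f=f_0$ and that $C_i$ is the diagonal. Extend the cooriented immersion $f$ to a local diffeomorphism $F\colon\Sph^n\times(-1,1)\to M$ with $F(\cdot,0)=f$. Take $\delta>0$ so small that $F$ is injective on the $\delta$-ball around each point $(u,0)$. We may assume that $O_i=\{(u,v)\mid d(u,v)<\delta\}$. For small $y$ there is a unique point $(a_y(u),h_y(u))$ in the $\delta$-ball around $(u,0)$ with
\[
f_y(u)=F(a_y(u),h_y(u)).
\]
It depends smoothly on $(u,y)$, and $a_0=\id$, $h_0=0$. The set $K_y\cap O_i$ is given by the equations $v=a_y(u)$ and $h_y(u)=0$. It is therefore homeomorphic to $h_y^{-1}(0)$.

Since $h_0=0$, we can write
\[
h_y(u)=\langle y,H_y(u)\rangle,\qquad H_y(u)=\int_0^1\frac{\partial h}{\partial y}(u,ty)\,dt\in\R^{n+1},
\]
where $h(u,y)=h_y(u)$. Let $r$ be the coordinate on $(-1,1)$. By (F1), the covector $\psi_0(u)$ pulls back under $F$ to $\lambda(u)\,dr$ at $(u,0)$, with $\lambda$ nowhere zero. Along $y=0$ we thus have
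\[
\psi^*\alpha=\lambda\,dh=\lambda\,\langle H_0,dy\rangle .
\]
By Lemma~\ref{lem:dev}, $H_0$ has no zeros and $H_0/|H_0|\colon\Sph^n\to\Sph^n$ is a local diffeomorphism. The same then holds for $H_y/|H_y|$ if $y$ is small, and this map is a diffeomorphism because $n\geq2$. It carries $h_y^{-1}(0)$ onto $\{x\in\Sph^n\mid\langle y,x\rangle=0\}$. This set is an equator for $y\neq0$ and the whole sphere for $y=0$. As $n\geq2$, it is nonempty and connected in both cases.
\end{proof}

\begin{prp}\label{prp:high}
Let $n\geq2$ and let $M$ be simply connected. Then $M$ is compact, and every leaf of $\F$ is a sphere with trivial holonomy which $\mu$ embeds into $M$.
\end{prp}

\begin{proof}
Let $\Mon$ be the monodromy groupoid of $\F$, i.e.\ the manifold of paths in leaves modulo leafwise homotopy with fixed endpoints \cite[Section~5.2]{MM03}. Let $s,t\colon\Mon\to E$ assign to a path its initial and its final point. Suppose that a local model $\psi$ maps an open set $W\subset\Sph^n\times Y$ diffeomorphically onto $V\subset E$. Then $s^{-1}(V)\cong W\times\Sph^n$, where $((u_0,y),u)$ corresponds to the image under $\psi_y$ of a path from $u_0$ to $u$. In these coordinates $t$ is given by $\psi_y(u)$. In particular, $s$ is an $\Sph^n$-bundle, and by reversing paths we see that $t$ is one as well.

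Consider the space
\[
X=\{(\gamma,v)\in\Mon\times\Sph^n\mid\mu(t(\gamma))=f(v)\}.
\]
The maps $(\gamma,v)\mapsto(t(\gamma),v)\mapsto v$ exhibit $X$ as an $\Sph^n$-bundle over the $\Sph^n$-bundle $f^*E$ over $\Sph^n$. Hence $X$ is compact and connected. On the other hand, the fiber of
\[
q\colon X\to E,\qquad q(\gamma,v)=s(\gamma),
\]
over a point $\psi(u_0,y)\in V$ is $K_y$. Let $Q$ be the quotient space of $X$ in which each component of each fiber of $q$ is collapsed to a point.

We claim that the induced map $Q\to E$ is a covering. Given $z\in E$, take $\psi$ around the leaf through $z$, and let $W$ be a small neighborhood of a point $(u_0,0)$ with $\psi(u_0,0)=z$. By Lemma~\ref{lem:persist}, $q^{-1}(V)$ is the disjoint union of the open sets $X_i=q^{-1}(V)\cap(W\times O_i)$, and $X_i$ meets each fiber over $V$ in exactly one component. Since $X$ is compact and $X_i$ is closed in $q^{-1}(V)$, the surjection $q\colon X_i\to V$ is closed and hence a quotient map. So the images of the $X_i$ in $Q$ are disjoint open sets that map homeomorphically onto $V$. This proves the claim.

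The space $Q$ is nonempty, compact and connected. The space $E$ is simply connected, because $M$ is and $n\geq2$. Therefore $Q\to E$ is a homeomorphism. It follows that $M$ is compact and that all fibers of $q$ are connected.

The fiber of $q$ over a point of $L$ is homeomorphic to $K(f,f)$. The diagonal is open and closed in $K(f,f)$, so it is all of $K(f,f)$. In other words, $f=\mu\circ\varphi$ is injective. Thus $\varphi\colon\Sph^n\to L$ is a diffeomorphism and $\mu|_L$ is an embedding. Being simply connected, $L$ has trivial holonomy.
\end{proof}

\subsection{Dimension two}
For $n=1$ the equators in the proof of Lemma~\ref{lem:persist} are disconnected, so we argue differently. We use the following standard facts about a Seifert fibration $N\to B$ of an orientable $3$-manifold with coherently oriented fibers; see \cite[\S\S2--3]{Sc83} and \cite[Chapter~5]{Or72}.
\begin{enumerate}[label=(S\arabic*)]
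\item The regular fibers represent one central element of $\pi_1(N)$, and $\pi_1(N)\to\pi_1^{\mathrm{orb}}(B)$ is onto.
\item If $B$ is noncompact and $\pi_1^{\mathrm{orb}}(B)$ is trivial, then $B$ is a plane without cone points. If $B$ is closed and $\pi_1^{\mathrm{orb}}(B)$ is finite, then $B$ is a sphere with at most three cone points.
\item If $B$ is a sphere with exactly two cone points, both of order $p$, then $H_1(N)$ is presented by a matrix $\left(\begin{smallmatrix}p&\beta_1\\-p&\beta_2\end{smallmatrix}\right)$ with $\beta_1,\beta_2$ coprime to $p$.
\end{enumerate}
The pairing of the cone points and the last paragraph of the following proof are adapted from \cite[Proposition~3.11 and Remark~4.4]{La26}.

\begin{prp}\label{prp:surface}
Let $M$ be an orientable surface. Then $M\cong\Sph^2$, all leaves of $\F$ have trivial holonomy, the leaf space is a $2$-sphere, and $\mu$ embeds every leaf into $M$.
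\end{prp}

\begin{proof}
A covector $z\in E$ and the orientation of $M$ together orient the line $\ker z$. This orients the leaves coherently, and $\F$ is a Seifert fibration $\nu\colon E\to B$ as above. The free involution $\tau$ reverses the orientations of the leaves. It preserves no leaf, since an orientation-reversing diffeomorphism of a circle has a fixed point. So the cone points of $B$ come in pairs of equal order.

Let $\ell\in\pi_1(E)$ be the class of a regular leaf. Rotating covectors gives a homotopy from $\tau$ to the identity. Hence the central element $\ell$ is conjugate to $\ell^{-1}$, and $\ell^2=1$. The leaves therefore lift to a Seifert fibration of the universal cover $\tilde E$. If $\tilde E$ were noncompact, it would be a circle bundle over the plane by (S1) and (S2), and so not simply connected. Thus $E$, and with it $M$, is compact with finite fundamental group. We conclude that $M\cong\Sph^2$ and $E\cong\RP^3$.

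By (S1) and (S2), $B$ is a sphere with either no cone points or two of the same order $p\geq2$. In the second case (S3) gives $p\,|\beta_1+\beta_2|=2$. Then $p=2$ and $\beta_1+\beta_2=\pm1$, which is impossible because both $\beta_i$ are odd. Hence $\nu$ is a circle bundle over $\Sph^2$.

Let $I$ be the set of pairs $(z,w)\in E\times E$ with $z\neq w$, $\mu(z)=\mu(w)$ and $\nu(z)=\nu(w)$. It is compact, as $(\mu,\nu)$ is an immersion. For $(z,w)\in I$ we have $w\neq\pm z$, so the corresponding double point is transverse. By the implicit function theorem, $(z,w)\mapsto\nu(z)$ is a local homeomorphism $I\to\Sph^2$. If $I\neq\emptyset$, this map is a covering and so has a section. The first component of that section is a section of $\nu$, which contradicts $E\cong\RP^3$. Hence $I=\emptyset$.
\end{proof}

\section{The Berger-type and Gromoll--Grove-type theorems}\label{sec:descent}

Let $M$ be any manifold with a Besse family, and let $\tilde M$ be its universal cover, with deck group $G$ and the lifted metric. If $n\geq2$, the leaves in $\ST M$ have finite fundamental group by Lemma~\ref{lem:model}. Their lifts to $\ST\tilde M$ are then compact, and Proposition~\ref{prp:high} applies to $\tilde M$. If $n=1$, Proposition~\ref{prp:surface} applies to $M$ or to its orientable double cover, and shows that this surface is $\tilde M$.

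In both cases $\tilde M$ is closed and $G$ is finite. Moreover, the lifted leaves are the fibers of an $\Sph^n$-bundle
\[
\nu\colon\ST\tilde M\to B
\]
over a closed connected manifold $B$, and $\mu$ embeds each of them into $\tilde M$.

The next lemma rests on reversing a hypersurface by an isotopy through the family, an idea of Martins \cite{Ma26} and Lange. The homological step is that of \cite[Lemma~6.5]{La26}.

\begin{lem}\label{lem:sides}
For each fiber $L$ of $\nu$, the sphere $\Sigma=\mu(L)$ divides $\tilde M$ into two compact acyclic domains. In particular, $\tilde M$ is a homotopy sphere.
\end{lem}

\begin{proof}
Since $\tilde M$ is simply connected, it is the union of two compact connected domains $D_1,D_2$ with common boundary $\Sigma$. A path in $B$ from $\nu(L)$ to $\nu(\tau L)$ gives an isotopy from $\Sigma$ to itself that reverses the coorientation. By isotopy extension, some diffeomorphism $\Psi$ of $\tilde M$ isotopic to the identity interchanges $D_1$ and $D_2$.

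Let $j\geq1$. The maps $H_j(\Sigma)\to H_j(D_i)$ vanish, because $\Sigma$ is a sphere whose fundamental class bounds in $D_i$. By the Mayer--Vietoris sequence, the difference map $H_j(D_1)\oplus H_j(D_2)\to H_j(\tilde M)$ is injective. It kills $(c,\Psi_*c)$ for every $c\in H_j(D_1)$, so $H_j(D_1)=H_j(D_2)=0$. The same sequence now shows that $\tilde M$ is a homology sphere. Being simply connected, it is a homotopy sphere.
\end{proof}

The finite group $\Gamma=G\times\{\id,\tau\}$ acts freely on $\ST\tilde M$ with quotient $\PT M$. It permutes the fibers of $\nu$ and so acts on $B$. The eigenvalue argument below also appears in \cite[Lemma~3.3]{La26}.

\begin{lem}\label{lem:fix}
If a nontrivial element $k\in\Gamma$ fixes a point of $B$, then $k=g\tau$ for some $g\in G\setminus\{\id\}$, and $k$ acts trivially on $B$.
\end{lem}

\begin{proof}
Let $\sigma$ be the fixed point and $L=\nu^{-1}(\sigma)$. An element of $G$ that preserves $L$ preserves $\mu(L)$ with its coorientation, and hence each of the two domains of Lemma~\ref{lem:sides}. By the Lefschetz fixed point theorem it has a fixed point in $\tilde M$, so it is the identity. Therefore $k=g\tau$ with $g\in G$, and $k^2=g^2=\id$. Also $g\neq\id$, since $\mu|_L$ is injective.

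For each $z\in\ST\tilde M$ there is a unique nonzero covector $\omega_z\in T^*_{\nu(z)}B$ with $\alpha_z=\omega_z\circ T_z\nu$. By Lemma~\ref{lem:dev}, sending $z$ to the ray of $\omega_z$ defines a fiberwise covering $\ST\tilde M\to\ST B$. This map is a diffeomorphism: for $n\geq2$ the fibers are simply connected, and for $n=1$ both total spaces are $\RP^3$.

Let $A$ be the differential of $k$ on $T_\sigma B$, so that $A^2=\id$. From $k^*\alpha=-\alpha$ we get $\omega_{kz}=-\omega_z\circ A$ for $z\in L$. If $A\neq\id$, then $A$ has the eigenvalue $-1$, so some $z\in L$ satisfies $\omega_z\circ A=-\omega_z$. Then $\omega_{kz}=\omega_z$ and hence $kz=z$, contrary to freeness. Thus $A=\id$. As $k$ is an isometry of some metric on the connected manifold $B$, it acts trivially on $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Berger}]
We have seen that $\tilde M$ is closed, and hence so is $M$. By Lemma~\ref{lem:fix}, the image of $\Gamma$ in the diffeomorphism group of $B$ acts freely. So $B/\Gamma$ is a manifold, and $\nu$ descends to a proper submersion $\PT M\to B/\Gamma$ whose fibers are the Legendrian lifts of the family. They therefore have trivial holonomy, and the family is Zoll.
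\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
The lifted family on $\tilde M$ consists of embedded spheres and is Zoll by Theorem~\ref{thm:Berger}. Together with Lemma~\ref{lem:sides}, this proves (i).

Let $n+1$ be even. Then $\chi(\tilde M)=2$, so $|G|\leq2$. If $G$ is trivial, then $M=\tilde M$ is orientable and the hypersurfaces are embedded and two-sided.

Suppose that $G=\{\id,g\}$ with $g\neq\id$. The map $g$ has Lefschetz number zero, so it reverses the orientation, and $M$ is not orientable. We claim that $\chi(B)=2$. For $n=1$ this is part of Proposition~\ref{prp:surface}. For $n\geq2$ the homotopy sequences of $\nu$ and $\mu$ give $\pi_j(B)\cong\pi_j(\ST\tilde M)\cong\pi_j(\tilde M)=0$ for $1\leq j<n$. So $B$ is a homology sphere by the Hurewicz theorem and Poincar\'e duality, which proves the claim.

It follows that the group $\Gamma$, of order four, does not act freely on $B$. By Lemma~\ref{lem:fix}, $g\tau$ acts trivially on $B$. This means that $g$ maps each lifted hypersurface $\Sigma$ to itself and reverses its coorientation. The hypersurfaces on $M$ are the quotients $\Sigma/G\subset\tilde M/G$, which are embedded and one-sided.
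\end{proof}

\section{The Wadsley-type theorem}\label{sec:Wadsley}

We follow the plan of \cite[Section~5]{La26}, which builds on \cite{Wa75,Ep76}: minimality bounds the area, and an area bound makes the linear holonomy finite. Comparing derivatives of holonomy maps lets us do without the counting lemma and the analysis of the set of unbounded area used there. We need the general fact that every foliation of a manifold has a leaf with trivial holonomy \cite{EMT77}.

\begin{proof}[Proof of Theorem~\ref{thm:Wadsley}]
The lifted foliation $\F$ of $E=\ST M$ satisfies (F1). We measure areas in the leaves by means of the immersions $\mu|_L$. Let $U$ be the union of the leaves with finite linear holonomy. It is nonempty by \cite{EMT77} and open by Lemma~\ref{lem:model}. Let $W$ be a component of $U$. It is open and saturated. In a local model, the maps $\mu\circ\psi_y$ form a smooth family of minimal immersions of $\Sph^n$, so their area is constant by the first variation formula. Hence the universal covers of all leaves in $W$ have the same area $a$, and the leaves themselves have area at most $a$.

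Let $z\in\overline W$. Choose a foliated chart around $z$ whose plaques all have area at least some $\delta>0$. Let $Y$ be its transversal through $z$, identified with a ball in $\R^{n+1}$. Each leaf in $W$ meets $Y$ in at most $a/\delta$ points.

Let $\eta_1,\dots,\eta_m$ be holonomy maps on $Y$ along loops at $z$ whose derivatives at $z$ are distinct. On a neighborhood $V$ of $z$ in $Y$, these maps are all defined and have distinct derivatives at every point. For $i\neq j$, the relatively closed set $\{y\in V\mid\eta_i(y)=\eta_j(y)\}$ therefore has empty interior. So the nonempty open set $V\cap W$ contains a point $y$ for which $\eta_1(y),\dots,\eta_m(y)$ are distinct. These points lie in $Y$ and on the leaf through $y$, which gives $m\leq a/\delta$.

Thus the leaf through $z$ has finite linear holonomy, so $z\in U$ and hence $z\in W$. Since $E$ is connected, $W=E$. By Lemma~\ref{lem:model}, all leaves in $E$, and then all leaves in $\PT M$, have finite fundamental group and hence finite holonomy. So the collection is a Besse family, and Theorem~\ref{thm:Berger} gives the remaining claims.
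\end{proof}

\begin{thebibliography}{AMN24}

\bibitem[AG25]{AG25} L.~Ambrozio and D.~Guajardo, \emph{Equivariant constructions of spheres with Zoll families of minimal spheres}, arXiv:2501.16032.

\bibitem[AMN21]{AMN21} L.~Ambrozio, F.~C.~Marques and A.~Neves, \emph{Riemannian metrics on the sphere with Zoll families of minimal hypersurfaces}, arXiv:2112.01448.

\bibitem[AMN24]{AMN24} L.~Ambrozio, F.~C.~Marques and A.~Neves, \emph{Rigidity theorems for the area widths of Riemannian manifolds}, arXiv:2408.14375.

\bibitem[Be78]{Be78} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem[Ep76]{Ep76} D.~B.~A.~Epstein, \emph{Foliations with all leaves compact}, Ann. Inst. Fourier \textbf{26} (1976), 265--282.

\bibitem[EMT77]{EMT77} D.~B.~A.~Epstein, K.~C.~Millett and D.~Tischler, \emph{Leaves without holonomy}, J. London Math. Soc. (2) \textbf{16} (1977), 548--552.

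\bibitem[GM20]{GM20} J.~A.~G\'alvez and P.~Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. \textbf{116} (2020); arXiv:1603.07153.

\bibitem[GG81]{GG81} D.~Gromoll and K.~Grove, \emph{On metrics on $S^2$ all of whose geodesics are closed}, Invent. Math. \textbf{65} (1981), 175--177.

\bibitem[La26]{La26} C.~Lange, \emph{Rigidity and deformations of Besse families of minimal hypersurfaces}, arXiv:2610.33261, version dated 2 December 2026.

\bibitem[Ma26]{Ma26} G.~Martins, \emph{Topological and spectral rigidity of hypersurface Zoll manifolds}, arXiv:2609.20689.

\bibitem[MM03]{MM03} I.~Moerdijk and J.~Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge University Press, 2003.

\bibitem[Or72]{Or72} P.~Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. \textbf{291}, Springer, 1972.

\bibitem[Pa90]{Pa90} M.-Y.~Pang, \emph{The structure of Legendre foliations}, Trans. Amer. Math. Soc. \textbf{320} (1990), 417--455.

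\bibitem[Qu81]{Qu81} E.~T.~Quinto, \emph{Topological restrictions on double fibrations and Radon transforms}, Proc. Amer. Math. Soc. \textbf{81} (1981), 570--574.

\bibitem[Sc83]{Sc83} P.~Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem[Wa75]{Wa75} A.~W.~Wadsley, \emph{Geodesic foliations by circles}, J. Differential Geom. \textbf{10} (1975), 541--549.

\end{thebibliography}

\end{document}
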